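# Log-Concavity and Optimal Delegation in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a single decision is delegated to an agent with a constant bias, a cap is optimal if the state has a log-concave density. We determine how far this result extends to several decisions. With two decisions and independent log-concave states, a nonlinear budget is optimal for every bias: the agent chooses freely below a downward-sloping frontier, and neither lotteries nor money burning can help the principal. The theorem allows for substitute actions and, under a monotonicity condition, for affiliated states and state-dependent biases. It applies to commitment with two consumption goods. The restriction to two decisions is necessary. With three or more, there are i.i.d. log-concave states for which no delegation set is optimal.

## 1. Introduction

A firm limits what a division manager may invest, and a saver limits what his future self may spend. The theory of delegation that began with Holmström (1977) explains why such limits are simple. If there is one decision, payoffs are quadratic, the bias is constant and the state has a log-concave density, then a cap is optimal among all mechanisms, including stochastic ones.

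With several decisions, the principal can link them by permitting more of one action in return for less of another. Frankel (2016) shows that a linear budget is optimal when the states are i.i.d. normal. Kleiner (2026) characterizes when a given mechanism is optimal and uses this test to solve further cases. He leaves open the problem of finding simple conditions on primitives under which the optimum belongs to a specific class. In particular, it was not known whether log-concavity justifies restricting attention to delegation sets at all.

We answer this question in every dimension. The table records whether some delegation set is always optimal under quadratic payoffs and a constant bias.

| | One decision | Two decisions | Three or more |
|---|---|---|---|
| Independent log-concave states | yes (known) | **yes** (Theorem 1) | **no** (Theorem 2) |
| Jointly log-concave states | yes (known) | **no** (Theorem 2) | **no** (Theorem 2) |

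The main result is the positive one, and it also identifies the form of the optimum. Consider two independent uniform states and equal biases. Kleiner (2026) solves this example by constructing the solution of a differential equation. For small biases, the optimal set is not convex, so convexity is not the property of a cap that survives linking. His solution is, however, downward closed: an agent who may take an action may also take any lower one. We call such a set a *nonlinear budget*.

Theorem 1 shows that a nonlinear budget is optimal for all independent log-concave states and all biases. It requires no symmetry, no restriction on the size of the bias and no quadratic payoffs. A screening problem with two-dimensional types thus reduces to the choice of one monotone curve.

The proof does not construct the optimum. We take the best nonlinear budget and show that nothing improves on it. The main step is to rule out gains from offering a lottery to types who are pooled at a corner of the frontier. If there were a gain, the types attracted by lotteries would have to carry nonnegative virtual weight in total. We cover the positively weighted ones by disjoint triangles and use log-concavity to show that every triangle has negative weight.

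Section 2 sets up the model. Section 3 treats two decisions, and Section 4 shows when lotteries are needed. Proofs are in the appendix.

**Related Literature.** The one-dimensional theory is developed by Alonso and Matouschek (2008), Kováč and Mylovanov (2009) and Amador and Bagwell (2013). Amador, Werning and Angeletos (2006) apply it to commitment. Galperti (2019) studies commitment with several goods within a given class of budgeting rules.

The closest paper is Kleiner (2026). We use his formulation in terms of indirect utilities and virtual values, and his idea of comparing mechanisms pool by pool. These build on Rochet and Choné (1998) and Daskalakis, Deckelbaum and Tzamos (2017). His general condition for a deterministic optimum requires virtual values to be negative only on one face of the type space. This fails whenever two independent log-concave decisions are both biased and the density is positive on a compact rectangle. His result on the optimality of lotteries requires the principal to weight the decisions differently from the agent. In our counterexamples the weights are the same.

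Lahr and Niemeyer (2024) show that, in multidimensional linear screening, a very rich set of mechanisms is optimal for some prior. This is why conditions on the prior matter. Simple rules also emerge under worst-case criteria (Frankel, 2014; McGovern, Napp and Zheng, 2026), whereas our principal is Bayesian. Our proofs use the monotonicity argument of Efron (1965), extended to dependent variables by Saumard and Wellner (2018), and a theorem of Prékopa (1973).

## 2. Model

The agent observes a state $s$ in an open convex set $S\subseteq\mathbb R^n$. The state has a positive, locally Lipschitz density $f$. An action $a\in\mathbb R^n$ gives the agent
$$u(a,s)=a\cdot s+b(a)$$
and gives the principal $u(a,g(s))$, where $g$ is locally Lipschitz. The *bias* is $\beta(s)=s-g(s)$. Payoffs are *quadratic* if $b(a)=-\|a\|^2/2$.

The function $b:\mathbb R^n\to[-\infty,\infty)$ is concave and continuous. It is finite on a nonempty, open, downward-closed set $\mathcal D$, on which it is strictly concave and $C^2$. We assume that $h(s)=\sup_a u(a,s)$ is finite on an open convex set containing $S\cup g(S)$. The type whose ideal action is $a\in\mathcal D$ is
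$$x(a)=-\nabla b(a).$$

A *mechanism* assigns to each report a lottery over actions, under which $a$ and $b(a)$ are integrable. It may also burn an amount $t\ge0$, which is subtracted from both payoffs. We consider only measurable mechanisms under which truthful reporting is optimal. The principal's *loss* in state $s$ is $h(g(s))$ minus her payoff, and is nonnegative. A mechanism is *optimal* if it minimizes the expected loss.

*Delegating to* a closed set $A$ that meets $\mathcal D$ gives the agent $U_A(s)=\max_{a\in A}u(a,s)$. His choice $a(s)$ is unique almost everywhere. A *nonlinear budget* is a nonempty closed set $A$ such that $a\in A$ and $a'\le a$ imply $a'\in A$. For $n=2$, it has the form $\{a_2\le\phi(a_1)\}$ with $\phi$ nonincreasing and possibly infinite.

**Discussion.** This is the equal-curvature model of Kleiner (2026). We take $b$ to be twice differentiable, and we allow unbounded states and the value $b=-\infty$, which is useful in Section 3.3.

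## 3. Optimal delegation with two decisions

### 3.1. Virtual values

The indirect utility $V$ of a mechanism is a supremum of affine functions that lie below $h$. Its gradient on $S$ is almost everywhere the expected action, so the principal's payoff is $V-\beta\cdot\nabla V$. Let $\mathcal V$ be the set of convex $V:\mathbb R^n\to\mathbb R$ with $V\le h$. On any compact subset of $S$, every indirect utility agrees with a member of $\mathcal V$, obtained by taking the supremum over reports in that subset.

For a compact rectangle $R\subset S$ with outward normal $\hat n$, integration by parts gives
$$\int_R(V-\beta\cdot\nabla V)f=\int_R V\psi f-\int_{\partial R}V\,(\beta\cdot\hat n)f,\qquad \psi=1+\frac{\operatorname{div}(\beta f)}{f}.\tag{1}$$
We call $\psi$ the *virtual value*.

### 3.2. Nonlinear budgets are optimal

Let $n=2$. We impose three conditions.

**Assumption 1.** The actions are weak substitutes: $\partial^2b/\partial a_1\partial a_2\le0$ on $\mathcal D$.

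**Assumption 2.** $S$ is a product of intervals, and $\log f$ is supermodular and concave in each coordinate.

**Assumption 3.** Each $\beta_i$ is nonnegative and depends only on $s_i$, and $\psi$ agrees almost everywhere with a function that is nonincreasing in each coordinate.

**Theorem 1.** *Under Assumptions 1–3, delegating to some nonlinear budget is optimal among all mechanisms.*

With independent states and a constant bias, $\psi=1+\sum_i\beta_if_i'/f_i$. Log-concavity of the marginals $f_i$ then implies Assumption 2 and the monotonicity in Assumption 3. With quadratic payoffs, a negative bias can be made positive by reversing a coordinate. This gives the two-dimensional counterpart of the classical result.

**Corollary 1.** *Suppose that payoffs are quadratic, the bias is constant, and the two states are independent with log-concave densities. If each coordinate is oriented so that its bias is nonnegative, then a nonlinear budget is optimal.*

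Theorem 1 also covers affiliated states. If $f$ is $C^2$ and the bias is constant, the monotonicity in Assumption 3 reads $(D^2\log f)\,\beta\le0$.

### 3.3. Commitment with two goods

A consumer with income $y$ buys quantities $c_1,c_2$ of two goods and saves the rest. His long-run utility is
$$s_1\log c_1+s_2\log c_2+\log(y-c_1-c_2),$$
where $s_1,s_2>0$ are taste shocks. When he consumes, he multiplies the last term by $\delta\in(0,1)$. Before the shocks are realized, he can commit to any mechanism, including one that destroys savings.

**Corollary 2.** *Suppose that the shocks are independent, and that each density $f_i$ is log-concave with $s_if_i'(s_i)/f_i(s_i)$ nonincreasing. Then it is optimal to commit to a constraint $c_2\le\phi(c_1)$ with $\phi$ nonincreasing, and to save whatever is not spent.*

To see this, put $a_i=\log c_i$, $b(a)=\delta\log(y-e^{a_1}-e^{a_2})$ and $g(s)=\delta s$. Long-run utility is $u(a,g(s))/\delta$, the actions are substitutes, and $\psi=1+(1-\delta)\sum_i(1+s_if_i'/f_i)$. So Theorem 1 applies. The hypothesis holds for uniform densities, and for gamma and beta densities with shape parameters at least one.

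### 3.4. Outline of the proof

We first solve a regularized problem. Fix a compact rectangle $R\subset S$ and a continuous function $\varphi$ on $R$ that is strictly decreasing in each coordinate. Let $\mu$ be the signed measure on $R$ with density $\varphi f$.

**Proposition 1.** *Suppose that Assumptions 1 and 2 hold and that $A$ maximizes $\int U_A\,d\mu$ among nonlinear budgets. Then $\int V\,d\mu\le\int U_A\,d\mu$ for all $V\in\mathcal V$.*

Theorem 1 follows by absorbing the boundary term of (1) into $\varphi$ and letting $R$ increase to $S$. Proposition 1 rests on four lemmas.

The first is the only place where Assumption 2 enters. For a segment $I$ with strictly negative slope, let $T(I)$ be the open triangle spanned by its two endpoints and their coordinatewise maximum.

**Lemma 1.**
*(i) Let $\kappa\ge0$ be bounded and log-supermodular on $R$, with $\int\kappa f>0$. Under the distribution proportional to $\kappa f$, $\mathbb E[\varphi\mid s_2]$ is strictly decreasing in $s_2$.*
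*(ii) If $I\subset R$ has strictly negative slope and the line integral $\int_I\varphi f$ is nonpositive, then $\mu(T(I))<0$.*

The second describes the pools. For $a\in A\cap\mathcal D$, let $Q_a$ be the set of $s\in\mathbb R^2$ for which $a$ is a best action in $A$. A *lattice* is a set closed under coordinatewise maxima and minima.

**Lemma 2.** *If $A$ is a nonlinear budget, then $Q_a$ is a closed convex lattice with least element $x(a)$. If $a_i$ can be raised within $A$, then $s_i=x_i(a)$ for all $s\in Q_a$.*

The third shows that downward closedness does not constrain the principal, and collects the resulting first-order conditions. Put $r(s)=s-x(a(s))\ge0$. An action is *maximal* if no other action in $A$ is weakly higher in both coordinates. A function is *sublinear* if it is convex and positively homogeneous.

**Lemma 3.** *Let $A$ be as in Proposition 1.*
*(i) For almost every $s\in R$, either $a(s)$ is maximal, or $a(s)$ is interior to $A$ and $\varphi(s)\ge0$.*
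*(ii) Under the measure $(r_1+r_2)f$ on $R$, $\mathbb E[\varphi\mid a(s)]=0$.*
*(iii) For every maximal $a\in\mathcal D$ and every sublinear $c$, $\int_{Q_a\cap R}c(s-x(a))\,d\mu\le0$.*

Sublinear functions are the first-order effects of replacing $a$ by several nearby actions. Adding lotteries or money burning produces arbitrary convex functions that are nonpositive at the origin. The key lemma says that this larger class offers no gain.

**Lemma 4.** *Let $Q\subseteq R$ be a compact convex lattice with nonempty interior, and let $x\le s$ for all $s\in Q$. If $\int_Qc(s-x)\,d\mu\le0$ for every sublinear $c$, then the same holds for every convex $c:\mathbb R^2\to\mathbb R$ with $c(0)\le0$.*

## 4. When are lotteries needed?

In three dimensions, the pools of a nonlinear budget need not be lattices. The next result shows that the conclusion of Theorem 1 fails as well.

**Theorem 2.** *In each of the following cases, there are a density and a constant bias, equal and positive in all coordinates, for which no delegation set is optimal under quadratic payoffs.*
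*(i) $n\ge3$, and the states are i.i.d. with a log-concave density.*
*(ii) $n=2$, and the joint density is log-concave and log-supermodular.*
*The density can be chosen $C^1$ and positive on a compact cube.*

With quadratic payoffs, burning $t$ is equivalent to adding noise with total variance $2t$, so the improvement can be achieved by lotteries alone. Part (ii) shows that the monotonicity in Assumption 3 cannot be replaced by joint log-concavity.

In part (i), the states are nearly exponential, and the principal has three priorities of decreasing weight. She wants to give types on the boundary of the positive orthant their ideal actions, to hold down the utility of the remaining types outside the unit cube, and to raise the utility of types inside it. The first two priorities are met by permitting exactly the actions with a nonpositive coordinate.

For $n=3$, now add a lottery with mean $(0.45,0.45,0.45)$ and total variance $0.1025$. No type outside the cube strictly prefers it, and $(1,0.9,0.9)$ and its permutations are indifferent. Their average gains. Every deterministic action that gives this average type as much would attract types outside the cube.

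A stronger condition on the density restores delegation in every dimension. The argument adapts the convex-envelope idea in Proposition 1 of Kleiner (2026).

**Proposition 2.** *Suppose that payoffs are quadratic, the bias $\beta$ is constant, and $S+\mathbb R_+\beta\subseteq S$. If $f$ is log-concave and $C^1$, and $\beta\cdot\nabla\log f$ is convex, then a delegation set is optimal.*

This covers every nondegenerate multivariate normal distribution with any constant bias. For nonnegative biases, it also covers independent gamma states with shape parameters at least one.

## 5. Conclusion

The condition that justifies a cap for one decision justifies a nonlinear budget for two independent decisions, and does not justify delegation sets for three. Applied work with two decisions can therefore restrict attention to a monotone frontier.

Several questions remain open. Theorem 1 does not assert uniqueness. The counterexamples are close to exponential and do not show that the gain from lotteries can be large. We also do not know whether a delegation set is optimal for all biases when three or more states are uniformly distributed.

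## A. Omitted proofs

We write $e_i$ for the unit vectors, $\mathbf 1$ for the vector of ones, and $p\gg a$ if $p_i>a_i$ for all $i$. We use Chebyshev's association inequality: a nondecreasing and a nonincreasing function of one real random variable have nonpositive covariance.

### A.1. Compactness

For $s$ in a compact subset of the open set on which $h$ is finite, we have $u(a,s)\le C-\eta\|a\|$ with constants $C$ and $\eta>0$. Since $b$ is continuous, the actions with $u(a,s)\ge-M$ then lie in a compact subset of $\mathcal D$. This has the following consequence.

**(C)** If closed sets $A_k$ all meet one compact subset of $\mathcal D$, a subsequence converges in the sense of Kuratowski to a closed set $A$. Along it, $U_{A_k}\to U_A$ locally uniformly on $S$, and chosen actions converge at every type whose choice from $A$ is unique. If the $A_k$ are nonlinear budgets, so is $A$.

**Lemma 5.** *Let compact rectangles $R_k$ with nonempty interior increase to $S$. Suppose that the expected loss on $R_k$ from delegating to $A_k$ is no larger than that of any mechanism. Then a delegation set is optimal, and it can be taken to be a nonlinear budget if all $A_k$ are.*

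**Proof.** We may assume that some mechanism has finite expected loss. Then the expected loss of $A_k$ on $R_1$ is bounded in $k$. So for some $M$, each $A_k$ contains an action with $u(a,g(s))\ge-M$ for some $s\in R_1$. Apply (C). By Fatou's lemma, the expected loss of the limit set is at most that of any mechanism. ∎

### A.2. Proofs for Section 3

**Proof of Lemma 1.** (i) Since $\kappa f$ is log-supermodular, the conditional law of $s_1$ increases with $s_2$ in the likelihood-ratio order, and hence stochastically. The claim follows because $\varphi$ is strictly decreasing.

(ii) Slice the closed triangle by the lines $s_2+ks_1=\sigma$ parallel to $I$, where $k>0$. The lowest slice is $I$. On a slice, $s_1$ has density proportional to $f(s_1,\sigma-ks_1)$. Its support is an interval with a fixed upper end and a lower end that increases with $\sigma$.

For $d>0$, the ratio $f(s_1,y+d)/f(s_1,y)$ is nondecreasing in $s_1$ and nonincreasing in $y$, by Assumption 2. So the law of $s_1$ increases with $\sigma$ in the likelihood-ratio order. By symmetry, so does the law of $s_2$.

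The point at quantile $q$ of $s_1$ is at quantile $1-q$ of $s_2$. It therefore moves weakly upward in both coordinates as $\sigma$ increases, and strictly in at least one. The mean of $\varphi$ on a slice is thus strictly decreasing in $\sigma$. It is nonpositive on $I$, and so negative on all higher slices. ∎

**Proof of Lemma 2.** The set $Q_a$ is the intersection of the half-planes $(p-a)\cdot s\le b(a)-b(p)$ over $p\in A\cap\mathcal D$, and it contains $x(a)$. The gradient of $u(\cdot,s)$ at $a$ is $s-x(a)$. Each coordinate of $a$ can be lowered, so $s\ge x(a)$ on $Q_a$, with equality in any coordinate that can be raised.

If some $p\in A$ has $p\gg a$, then $Q_a=\{x(a)\}$. Otherwise, consider the constraints. Those with $p\ll a$ follow from $s\ge x(a)$ by concavity. Each of the others has $(p_1-a_1)(p_2-a_2)\le0$, and such a half-plane is a lattice. ∎

**Proof of Lemma 3.** Write $A$ as a finite union of closed downward-closed sets $A_j$, and take vectors $v_j$. Then $A_\epsilon=\bigcup_j(A_j+\epsilon v_j)$ is a nonlinear budget. At a type with a unique choice from $A$, choices from $A_\epsilon$ converge to $a(s)$. So the right derivative of $U_{A_\epsilon}(s)$ at $\epsilon=0$ is the largest $v_j\cdot r(s)$ over those $j$ with $a(s)\in A_j$. The difference quotients are uniformly bounded on $R$, so optimality gives
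$$\int\max\{v_j\cdot r(s):a(s)\in A_j\}\,d\mu(s)\le0.\tag{2}$$
By Assumption 1 and concavity, the map $x$ is order preserving.

*Part (i): interior actions.* Suppose that $s\in\operatorname{int}R$ chooses $a\in\operatorname{int}A$ and $\varphi(s)<0$. By Lemma 2, $s=x(a)$. Remove from $A$ all $p\gg a$, which leaves a nonlinear budget. A type $s'$ who is hurt had chosen some $p\gg a$. So $s'\ge x(p)\ge s$, and $\varphi(s')<0$. For $p\gg a$ close to $a$, type $x(p)$ is interior to $R$ and is strictly hurt, as are its neighbors. The objective therefore rises, a contradiction.

*Part (i): flat pieces of the frontier.* It remains to show that almost no type chooses a boundary action that is not maximal. By symmetry, consider boundary actions whose second coordinate can be raised. Define
$$\underline z(\alpha)=\sup\{p_2:p\in A,\ p_1>\alpha\},\qquad \bar z(\alpha)=\sup\{z:(\alpha,z)\in A\}.$$
Such an action $(\alpha,z)$ has $\underline z(\alpha)\le z<\bar z(\alpha)$. The intervals $(\underline z(\alpha),\bar z(\alpha))$ are disjoint, so only countably many $\alpha$ occur. Fix one and drop it from the notation. By Lemma 2, each single action $(\alpha,z)$ with $z<\bar z$ is chosen by a null set of types.

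The best action in $A$ with $a_1=\alpha$ is $(\alpha,z(s_2))$, where $z(\cdot)$ is nondecreasing. Hence $\xi(s_2)=x_1(\alpha,z(s_2))$ is nondecreasing. Let $D$ be the set of $s\in R$ such that $z(s_2)>\underline z$ and $(\alpha,z(s_2))$ is a best action in $A$.

We claim that $D$ is a lattice. Take $s,s'\in D$ with $s_1>s_1'$ and $s_2<s_2'$, and let $a,a'$ be their actions.

Consider first the type $(s_1,s_2')$. He weakly prefers $a'$ to every $p\in A$ with $p_1\le\alpha$, because $s'$ does. He weakly prefers $a$ to every $p\in A$ with $p_1>\alpha$, because $s$ does and $p_2\le\underline z<a_2$. He also weakly prefers $a'$ to $a$. So he is in $D$.

Consider next $(s_1',s_2)$. If $a_2=\bar z$, then $a=a'$ and Lemma 2 applies. Otherwise $x(a)=(\xi(s_2),s_2)$ and $\xi(s_2)\le\xi(s_2')\le s_1'<s_1$. The type then lies between $x(a)$ and $s$, and hence in $Q_a$. This proves the claim.

Put $\kappa(s)=(s_1-\xi(s_2))1_D(s)$, which equals $r_1$ almost everywhere on $D$. It is log-supermodular, because $D$ is a lattice and $\xi$ is nondecreasing. It is positive almost everywhere on $D$. We use (2) twice.

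- Let $A_1=A$ with $v_1=0$, and $A_2=\{a\le(\alpha,z)\}$ with $v_2=e_1$, where $\underline z<z<\bar z$. Since $r_1=0$ whenever $a_1$ can be raised, we get $\int_{\{z(s_2)\le z\}}\kappa\,d\mu\le0$.
- Let $A_1=A$ with $v_1=-e_1$, and $A_2=\{a\in A:a_1\le\alpha-\eta\text{ or }a_2\le\underline z\}$ with $v_2=0$. Letting $\eta\downarrow0$, we get $\int\kappa\,d\mu\ge0$.

Suppose that $D\cap\{z(s_2)<\bar z\}$ has positive area. Since $z(s_2)$ has no atoms below $\bar z$, there is $z\in(\underline z,\bar z)$ such that the event $\{z(s_2)\le z\}$ has probability strictly between zero and one under $\kappa f$. By Lemma 1(i), the mean of $\varphi$ on this event is strictly above its overall mean. But the former is nonpositive and the latter nonnegative. This contradiction proves (i).

*Part (ii).* By (i), almost every type with $r\ne0$ chooses a maximal action. For all but countably many $\alpha$, the set $\{a_1(s)=\alpha\}$ is null. For such $\alpha$, use (2) with $A_1=A\cap\{a_1\le\alpha\}$, $v_1=\pm\mathbf 1$, $A_2=A\cap\{a_2\le\underline z(\alpha)\}$ and $v_2=0$. A maximal action with $a_1<\alpha$ is not in $A_2$, since otherwise $(\alpha,a_2)\in A$. Hence
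$$\int_{\{a_1(s)<\alpha\}}(r_1+r_2)\,d\mu=0.$$
This proves (ii), because a maximal action is determined by its first coordinate.

*Part (iii).* Fix $\eta>0$ and $v_1,\dots,v_m$. Let $A_j=\{p\in A:p\le a+\eta\mathbf 1\}$ for $j\ge1$. Let $A_0$ be the smallest closed downward-closed set containing the rest of $A$, and let $v_0=0$. Since $a$ is maximal, $a\notin A_0$. Every other maximal action lies outside $A_1$ once $\eta$ is small. Letting $\eta\downarrow0$ in (2) gives (iii) for $c(y)=\max_{j\ge1}v_j\cdot y$. Such functions approximate every sublinear function uniformly on bounded sets. ∎

**Proof of Lemma 4.** Translate so that $x=0$, and let $\Omega=\operatorname{int}Q$. Write $s=\rho\,(1-\theta,\theta)$, so that $\rho=s_1+s_2$ and $ds=\rho\,d\rho\,d\theta$. A *ray* means a ray from the origin that meets $\Omega$. The rays form an open interval of values of $\theta$.

By hypothesis, linear functions integrate to zero over $Q$. In particular $\int_Qs_2\,d\mu=0$, so Lemma 1(i) with $\kappa=1_Q$ and Chebyshev's inequality give $\mu(Q)\ge0$. Subtracting a supporting plane at the origin, we may therefore assume $c\ge0$ and $c(0)=0$.

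Such functions belong to the cone $\mathcal C$ of nonnegative integrable convex functions $c$ on $\Omega$ for which $c/\rho$ is nondecreasing along rays. If $c\in\mathcal C$ and $\gamma$ is convex on $\mathbb R^2$ with $\gamma(0)\le0$, then $\max\{c,\gamma\}\in\mathcal C$. Define
$$\lambda=\sup\Big\{\int_\Omega c\,d\mu:\ c\in\mathcal C,\ \int_\Omega cf=1\Big\}.$$
We suppose that $\lambda>0$ and derive a contradiction.

*Step 1: two facts about rays.* First, $\varphi(v)<0$ at the outermost point $v$ of $Q$ on any ray. To see this, suppose that each closed side of the ray contained a point of $Q$ that is not $\le v$. The coordinatewise maxima of these points with $v$ lie in $Q$, on the same respective sides. The segment between them meets the ray beyond $v$, which is impossible. So the part of $Q$ on one side is $\le v$. If $\varphi(v)\ge0$, then $\varphi>0$ almost everywhere on that part. The distance from the opposite half-plane is then a sublinear function with positive integral, contrary to the hypothesis.

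Second, let $\bar\varphi(\theta)$ be the mean of $\varphi$ on the ray's section of $\Omega$ under the weight $\rho^2f\,d\rho$. Then $\bar\varphi(\theta)\le\lambda/2$ near both ends of the interval of rays. Indeed, by convexity the outer radius of the section is quasi-concave in $\theta$ and the inner radius is quasi-convex. Both therefore have limits at each end, and so does $\bar\varphi$. If a limit were positive, one of the sublinear functions $\rho(\theta'-\theta)_+$ and $\rho(\theta-\theta')_+$, with $\theta'$ near that end, would have positive integral.

*Step 2: the supremum is attained.* Take a maximizing sequence $c_k$. Nonnegative convex functions with bounded integrals are locally uniformly bounded on $\Omega$. So a subsequence converges locally uniformly to some $c$, which is in $\mathcal C$ by Fatou's lemma. For $\lambda'\in\{\lambda/2,\lambda\}$, put
$$H_k(\theta)=\int c_k\,(\varphi-\lambda')f\rho\,d\rho.$$
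Near the ends, $H_k\le0$ by Step 1 and Chebyshev's inequality, since $c_k/\rho$ is nondecreasing and $\varphi$ is decreasing.

Now restrict to any compact interval of rays. By Step 1, the points where $\varphi\ge\lambda/2$ stay a fixed distance from the outer boundary. Each of them is followed on its ray by a point in a fixed compact subset of $\Omega$. Since $c_k$ is nondecreasing along rays, it is uniformly bounded at these points.

Fatou's lemma for upper limits thus applies, first in $\rho$ and then in $\theta$. It gives
$$\int_\Omega c\,(\varphi-\lambda')f\ge\lambda-\lambda'.$$
The case $\lambda'=\lambda/2$ shows that $c\not\equiv0$. Put $\tilde\varphi=\varphi-\lambda$ and $d\tilde\mu=\tilde\varphi f\,ds$ on $\Omega$. The case $\lambda'=\lambda$ shows that $c$ maximizes $\int c\,d\tilde\mu$ over $\mathcal C$, with value zero.

If $c/\rho$ were constant on every ray, all supporting planes of $c$ would pass through the origin. Then $c$ would be an increasing limit of nonnegative sublinear functions. This would give $\int c\,d\mu\le0$, and hence $\int c\,d\tilde\mu<0$. So $c/\rho$ is nonconstant on some ray.

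Extend $c$ to $Q$ by its lower semicontinuous closure, and by $+\infty$ outside $Q$.

*Step 3: the faces of $c$.* Let $\ell\le c$ be affine with $\ell(0)<0$, and suppose that the compact convex set $F=\{c=\ell\}$ is nonempty. We prove two claims.

(a) $\tilde\varphi\le0$ at every extreme point of $F$.

(b) If $I$ is a one-dimensional face of $F$, possibly $F$ itself, with strictly negative slope, then $\int_I\tilde\varphi f\le0$.

For (a), suppose that $\tilde\varphi>0$ on $B\cap Q$, where $B$ is an open ball around an extreme point $v$. Since $v$ is not in the convex hull of the compact set $F\setminus B$, some affine $m$ is positive at $v$ and negative on $F\setminus B$. For small $\epsilon>0$, the function $\ell+\epsilon m$ exceeds $c$ only inside $B$, and does so on a set of positive area. So $\max\{c,\ell+\epsilon m\}\in\mathcal C$ does strictly better than $c$, a contradiction.

For (b), suppose first that $F$ is two-dimensional. Comparing $c$ with $\max\{c,\ell+\epsilon m\}$ and letting $\epsilon\downarrow0$ gives $\int_Fm_+\,d\tilde\mu\le0$ for every affine $m$. Choose $m$ so that $m_+$ is supported, within $F$, on a strip along $I$, and let the width of the strip tend to zero. This proves (b) in this case.

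Now suppose that $F=I$. Since $Q$ is a lattice, it contains the rectangle with diagonal $I$, so the relative interior of $I$ lies in $\Omega$. Choose affine coordinates $(y,z)$ in which $I=[0,1]\times\{0\}$. Put $G=c-\ell\ge0$ and
$$W(y,v)=\int(v-G(y,z))_+\,dz.$$
The integrand is log-concave in $(y,z,v)$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $\{W\ge\epsilon\}$ is convex.

For $0<y<1$, the function $W(y,\cdot)$ increases continuously and strictly from $0$ to $\infty$ on $[0,\infty)$. So the equation $W(y,v_\epsilon(y))=\epsilon$ defines a convex function $v_\epsilon$ on $(0,1)$, which tends to zero as $\epsilon\downarrow0$. Fix a small $\delta>0$. Let $\hat v_\epsilon$ agree with $v_\epsilon$ on $[\delta,1-\delta]$, and continue it outside along supporting lines. Then $\hat v_\epsilon$ is convex and tends to zero locally uniformly on $\mathbb R$. The two lines support the convex set $\{W\ge\epsilon\}$, so $W(y,\hat v_\epsilon(y))\le\epsilon$ for all $y$.

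For small $\epsilon$, the function $\max\{c,\ell+\hat v_\epsilon(y)\}$ belongs to $\mathcal C$. It exceeds $c$ by $(\hat v_\epsilon-G)_+$. The support of this excess shrinks to $I$, because $G$ is lower semicontinuous and vanishes only on $I$. The integral of the excess over $z$ is exactly $\epsilon$ for $y\in[\delta,1-\delta]$, and at most $\epsilon$ elsewhere. Dividing the optimality inequality by $\epsilon$ and letting $\epsilon\downarrow0$ gives
$$\int_\delta^{1-\delta}(\tilde\varphi f)(y,0)\,dy\le4\delta\max_Q|\tilde\varphi f|.$$
Letting $\delta\downarrow0$ proves (b).

*Step 4: a set of nonnegative weight.* Fix $t>0$. On each ray, let $o(\theta)$ be the outermost minimizer of $(c+t)/\rho$. Let $E$ be the set of points of $\Omega$ that lie strictly beyond $o(\theta)$ on their ray. The function $(c+t)/\rho$ is quasi-convex along rays, and $c/\rho$ strictly increases somewhere. So $E$ is nonempty if $t$ is small, and we fix such a $t$.

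The function $s\mapsto\min_{\tau>0}(c(\tau s)+t)/\tau$ is finite, convex and homogeneous on the open cone generated by $\Omega$. If $p$ is a subgradient at $o(\theta)$, then $\ell_\theta(s)=p\cdot s-t$ satisfies
$$\ell_\theta\le c,\qquad \ell_\theta(0)=-t,\qquad \ell_\theta(o(\theta))=c(o(\theta)).$$

Let $c_t$ be the supremum of the affine $\ell\le c$ with $-t\le\ell(0)\le0$. Then $c_t\in\mathcal C$. We claim that $E=\{s\in\Omega:c_t(s)<c(s)\}$.

For each such $\ell$, the ratio $(\ell+t)/\rho$ is nonincreasing along rays. At $s\in E$, it is therefore at most the minimum of $(c+t)/\rho$ on the ray, which is strictly below the value at $s$. So $c_t(s)<c(s)$. At $s=o(\theta)$, the plane $\ell_\theta$ gives $c_t(s)=c(s)$. Finally, let $s$ lie before $o(\theta)$, and let $\ell$ support $c$ at $s$. Then $\ell(0)\le0$ because $c\in\mathcal C$. Moreover, $(\ell+t)/\rho$ is no larger at $o(\theta)$ than at $s$, so $\ell(0)\ge-t$. Again $c_t(s)=c(s)$, which proves the claim.

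In particular, $E$ is open. Comparing $c$ with $\max\{c_t,c-\epsilon\}\in\mathcal C$ gives $\int\min\{c-c_t,\epsilon\}\,d\tilde\mu\ge0$. Dividing by $\epsilon$ and letting $\epsilon\downarrow0$, we obtain
$$\tilde\mu(E)\ge0.\tag{3}$$

*Step 5: the same set has negative weight.* Take $s\in E$ with $\tilde\varphi(s)>0$. Let $o=o(\theta)$ be the point on its ray, and let $F=\{c=\ell_\theta\}$. Since $(\ell_\theta+t)/\rho$ is constant along rays, the minimizers of $(c+t)/\rho$ on any ray that meets $F$ are exactly its points in $F$.

We have $o\le s$, so $\tilde\varphi(o)>0$. By (a), $o$ is not an extreme point of $F$. Being outermost, it is not an interior point. So it lies in the relative interior of a one-dimensional face $I$, and $\tilde\varphi\le0$ at both endpoints of $I$. Neither endpoint is $\le o$, so $I$ has strictly negative slope. By (b) and Lemma 1(ii), applied to $\tilde\varphi$,
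$$\tilde\mu(T(I))<0.$$

We record three properties of these triangles.

- *$s\in T(I)$.* The point $s$ lies beyond $I$ on a ray through its relative interior. It is not $\ge$ either endpoint, since $\tilde\varphi(s)>0$.
- *$T(I)\subseteq E$.* The triangle lies in $\Omega$ because $Q$ is a lattice. Since $o$ is outermost, $F$ lies weakly on the origin's side of the line through $I$. So every relative interior point of $I$ is the outermost minimizer on its ray. Every point of $T(I)$ lies beyond one of these points.
- *Distinct triangles are disjoint.* If $T(I)$ meets $T(I')$, then $I$ and $I'$ cross a common open interval of rays, and so share a subsegment. Their planes agree on this subsegment and at the origin. The planes are therefore equal, and $I=I'$.

Thus $E\cap\{\tilde\varphi>0\}$ is covered by at most countably many disjoint triangles in $E$, each of negative weight. On the rest of $E$, $\tilde\varphi<0$ almost everywhere. Since $E$ is nonempty and open, $\tilde\mu(E)<0$. This contradicts (3). ∎

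**Proof of Proposition 1.** Let $V\in\mathcal V$. By Lemma 3(i), we can divide $R$, up to a null set, into three parts.

The first part consists of the types who choose interior actions. Here $U_A=h\ge V$ and $\varphi\ge0$, so the integral of $V-U_A$ against $\mu$ is nonpositive.

The second part consists of the at most countably many pools $Q_a\cap R$ that have positive area. On such a pool, $V-U_A$ agrees with the convex function $V-u(a,\cdot)$. Its value at $x(a)$ is $V(x(a))-h(x(a))\le0$. By Lemmas 2, 3(iii) and 4, its integral is nonpositive.

Almost every remaining type belongs to a pool with empty interior. Such a pool lies on a half-line that leaves $x(a)$ in a nonnegative direction. Almost all of these types have $r\ne0$, because the $C^1$ map $x$ sends the null set $\partial A\cap\mathcal D$ to a null set. Along each half-line, $(V-U_A)/(r_1+r_2)$ is nondecreasing by convexity, and $\varphi$ is decreasing. Condition on $a(s)$ under the measure $(r_1+r_2)f$. By Lemma 3(ii) and Chebyshev's inequality, the conditional mean of the product of these two functions is nonpositive. So the integral of $V-U_A$ over the third part is nonpositive as well. ∎

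**Proof of Theorem 1.** Fix $R=\prod_i[\underline s_i,\bar s_i]\subset S$, and let $P(V)$ denote the expression in (1). By Lemma 5, it suffices to find a nonlinear budget $A$ with $P(U_A)\ge P(V)$ for all $V\in\mathcal V$.

Let $\psi_k$ be mollifications of $\psi$. They are continuous and nonincreasing on $R$, and converge to $\psi$ in $L^1(R)$. Put
$$\varphi_k=\psi_k-\frac{s_1+s_2}{k}+\sum_i\Big[\beta_i(\underline s_i)\,ke^{-k(s_i-\underline s_i)}-\beta_i(\bar s_i)\,ke^{-k(\bar s_i-s_i)}\Big].$$
These functions are continuous and strictly decreasing. The measures $\mu_k=\varphi_kf$ have bounded total variation and converge weakly to the measure on the right of (1). Let $\|V\|$ be the maximum of $|V|$ on $R$ plus its Lipschitz constant there. By the Arzelà–Ascoli theorem,
$$\Big|\int V\,d\mu_k-P(V)\Big|\le\epsilon_k\|V\|,\qquad\epsilon_k\to0.\tag{4}$$

Choose a compact convex neighborhood of $R\cup g(R)$ on which $h$ is bounded by a constant $\bar h$. If $V$ is in $\mathcal V$ or is the indirect utility of a delegation set, then $\bar h-V$ is nonnegative and concave on this neighborhood. Its values at any two points of $R\cup g(R)$ are therefore within a fixed factor of each other. They also bound its Lipschitz constant on $R$, up to a fixed factor. By convexity, $V(s)-\beta(s)\cdot\nabla V(s)\le V(g(s))$. Hence
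$$P(V)\le\int_RV(g(s))f(s)\,ds\le C-\eta\|V\|\tag{5}$$
for constants $C$ and $\eta>0$.

By (4), (5) and (C), for large $k$ some nonlinear budget $A_k$ maximizes $\int U_A\,d\mu_k$, and $\|U_{A_k}\|$ is bounded in $k$. Let $A$ be a subsequential limit as in (C). By Proposition 1, for every $V\in\mathcal V$,
$$P(U_A)=\lim_k\int U_{A_k}\,d\mu_k\ge\lim_k\int V\,d\mu_k=P(V).\qquad∎$$

### A.3. Proofs for Section 4

With quadratic payoffs, write $w=h-V$. Then $w$ is the infimum of a nonempty family of functions
$$q_{a,t}(s)=\tfrac12\|s-a\|^2+t,\qquad t\ge0.$$
Conversely, every such infimum is induced by a closed menu of lotteries with means $a$ and total variances $2t$. Call this class of functions $\mathcal W$. Delegation sets correspond to $w=\tfrac12\operatorname{dist}(\cdot,A)^2$. For every $w\in\mathcal W$, the function $\sqrt{2w}$ is 1-Lipschitz. The principal's loss is $w-\beta\cdot\nabla w+\|\beta\|^2/2$.

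**Proof of Theorem 2.** We construct examples on $S=(0,\infty)^n$. By Lemma 5, the conclusion then also holds for the distribution conditional on $[1/k,k]^n$, for some $k$.

*Step 1: a limiting problem.* Let $K\ge0$ be a convex $C^1$ function such that $\dot K=\sum_i\partial_iK$ is nonnegative and grows at most linearly. For $\delta,\eta\in(0,1)$, take the density proportional to
$$f_\delta(s)=\exp\Big(-\sum_is_i-\delta K(s)\Big),$$
and take the bias $\beta_0\mathbf 1$ with $\beta_0=(1-\delta\eta)/n$. Integration by parts shows that the principal minimizes
$$J(w)=\frac{\beta_0}{\delta}\int_{\partial S}wf_\delta+\int_Sw\,(\eta-\beta_0\dot K)f_\delta.$$

Let $N$ be the closure of $\{s\in S:\dot K(s)>0\}$. Let $\bar w$ correspond to delegating to $\mathbb R^n\setminus S$, so that $\bar w(s)=\tfrac12(\min_is_i)^2$ on $S$. Call $q_{a,t}$ *admissible* if $q_{a,t}\ge\bar w$ on $N$, and let $w^\circ\in\mathcal W$ be the infimum of the admissible functions. Then $w^\circ=0$ on $\partial S$ and $w^\circ=\bar w$ on $N$.

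Suppose that a delegation set is optimal for every $\delta$ and $\eta$. We show that $w^\circ$ is then generated on $S$ by a delegation set.

Fix $\eta$, and let $w_\delta$ come from an optimal set. Since $J(w_\delta)\le J(0)=0$, the Lipschitz bound gives, for small $\delta$,
$$\int_{\partial S}w_\delta f_\delta\le C\delta\,(1+w_\delta(0)).$$
The left side is at least $w_\delta(0)/C'-C'$ for a constant $C'$. So $w_\delta(0)$ is bounded, and the left side tends to zero. A subsequence therefore converges locally uniformly to a function $w^\eta$ that comes from a delegation set and vanishes on $\partial S$. By the Lipschitz bound, $w^\eta\le\bar w$ on $S$.

In the inequality $J(w_\delta)\le J(w^\circ)$, drop the nonnegative boundary term on the left and let $\delta\downarrow0$. This gives
$$\eta\int_S(w^\eta-w^\circ)f_0+\frac1n\int_S(\bar w-w^\eta)\dot Kf_0\le0.$$
The second term is nonnegative, and the first integral is bounded in $\eta$. Hence a subsequential limit $w^*=\tfrac12\operatorname{dist}(\cdot,A)^2$ as $\eta\downarrow0$ satisfies
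$$w^*=\bar w\ \text{ on }N,\qquad\int_Sw^*f_0\le\int_Sw^\circ f_0.$$
By the first property, $q_{p,0}$ is admissible for every $p\in A$, so $w^*\ge w^\circ$. By the second, $w^*=w^\circ$ on $S$.

In particular, for each $z\in S$ there is an admissible $q_{p,0}$ with
$$q_{p,0}(z)\le q(z)\quad\text{for every admissible }q.\tag{6}$$
We now choose $K$ so that (6) fails.

*Step 2: part (i).* Let $n\ge3$ and $K(s)=\tfrac12\sum_i(s_i-1)_+^2$. The states are then i.i.d. and log-concave, and $N=\{s\ge0:\max_is_i\ge1\}$. For $y\in(0,1)$, put
$$\alpha=\frac{n-2}{n-1}\,y,\qquad 2t=\alpha y-(1-\alpha)^2.$$
As $y\uparrow1$, $2t$ tends to $\frac{n-2}{n-1}-\frac1{(n-1)^2}>0$. Fix $y$ with $t>0$, and let $q=q_{\alpha\mathbf 1,t}$.

Take $s\in N$ and let $m=\min_is_i$. One coordinate of $s$ is at least one, so
$$2q(s)\ge(n-1)(m-\alpha)_+^2+\alpha y.$$
For $m\le\alpha$, the right side is at least $m^2$. For $m\ge\alpha$, it equals $m^2+(n-2)(m-y)^2$. So $q$ is admissible.

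For $m\in[\alpha,1]$, let $s^j(m)\in N$ have $j$-th coordinate $1$ and all other coordinates $m$. The same computation gives
$$q(s^j(m))-\bar w(s^j(m))=\tfrac12(n-2)(m-y)^2.$$
Apply (6) at the average $z$ of the points $s^1(y),\dots,s^n(y)$. The affine function $\Delta=q_{p,0}-q$ satisfies $\Delta(z)\le0$ and
$$\Delta(s^j(m))\ge-\tfrac12(n-2)(m-y)^2.$$
So $\Delta$ vanishes at all $s^j(y)$, and hence on the hyperplane that they span. Its derivative along the line $m\mapsto s^1(m)$ also vanishes, and this line is transversal to the hyperplane. Thus $\Delta\equiv0$. This forces $t=0$, a contradiction.

*Step 3: part (ii).* Let $n=2$. For $j\in\{2,3,4\}$, put
$$\ell_j(s)=j(s_2-5)-\tfrac12j^2+1-s_1,\qquad K=\tfrac12\sum_j(\ell_j)_+^2.$$
The function $K$ is convex and submodular, so $f_\delta$ is log-concave and log-supermodular. Also $\dot K=\sum_j(j-1)(\ell_j)_+\ge0$, and $\max_j\ell_j\ge0$ on $N$.

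Let $q=q_{(1,5),1/2}$. For each $j$,
$$2q(s)-s_1^2=2\ell_j(s)+(s_2-5-j)^2.$$
So $q$ is admissible. It equals $\bar w$ at the points $(3,7)$, $(11/2,8)$ and $(9,9)$, which lie in $N$ and are not collinear. Apply (6) at their average. The affine function $q_{p,0}-q$ is nonnegative at the three points and nonpositive at their average, so it vanishes identically. This is impossible, since $q$ has $t=1/2$. ∎

**Proof of Proposition 2.** The set $N=\{s\in S:\psi(s)<0\}$ is open and convex. Take any $w\in\mathcal W$. Let $A$ be the closed set of $p$ with $q_{p,0}\ge w$ on $N$, and put $\hat w=\tfrac12\operatorname{dist}(\cdot,A)^2$. Then $\hat w\ge w$ on $N$.

Now take $s\notin N$, and let $q_{a,t}\ge w$ satisfy $q_{a,t}(s)=w(s)$. Choose a unit vector $v$ with $v\cdot(s'-s)\le0$ for all $s'\in N$. Choose $\tau\ge0$ such that $p=a+\tau v$ satisfies $q_{p,0}(s)=q_{a,t}(s)$. For $s'\in N$,
$$q_{p,0}(s')-q_{a,t}(s')=-\tau\,v\cdot(s'-s)\ge0.$$
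So $p\in A$. Hence $A$ is nonempty and $\hat w\le w$ outside $N$.

Integrate by parts on each line parallel to $\beta$. The terms at infinity vanish because $f$ is log-concave. The loss of $w$ minus that of $\hat w$, integrated along the line, equals the integral of $(w-\hat w)\psi f$ plus a term at the lower endpoint of the line's section of $S$, if there is one. The integrand is nonnegative. The endpoint term is a nonnegative multiple of $w-\hat w$ at a point outside $N$, and so is nonnegative too.

Every mechanism is therefore weakly improved by a delegation set. A best delegation set exists by (C) and Fatou's lemma, as in the proof of Lemma 5. ∎
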